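\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\rl{R_\ell}
\def\eps{\varepsilon}
\def\EE{\mathbb E}
\def\II{\mathcal I}
\def\HH{\mathcal H}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{The growth rate of list Ramsey numbers of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox, He, Luo, and Xu proved that the $k$-color list Ramsey number $\rl(H,k)$ is exponential in $k$ when $H$ is an $r$-uniform hypergraph that is not $r$-partite. For $H=K_s$, the base of the exponential was known only to lie between $s-1$ and $(s-1)^{(s+1)/2}$. We prove that $\rl(K_s,k)=2^{\Theta(sk)}$ for all $s\ge3$ and $k\ge2$, and that $\rl(K_s^{(r)},k)=2^{\Theta_r(ks^{r-1})}$ in every uniformity once $k\ge\log s$. We also improve the base $s-1$ for every $s\ge 3$, including the triangle.
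\end{abstract}
\maketitle

\section{Introduction}

For an $r$-uniform hypergraph (or \emph{$r$-graph}) $H$, the \emph{Ramsey number} $R(H,k)$ is the least $n$ for which the edges of $K_n^{(r)}$ cannot be split into $k$ classes free of $H$. Our understanding of its growth in $k$ changed in 2026. OpenAI showed that $R(K_3,k)$ is superexponential (see the account in \cite{Steiner}), and Yang and Mao \cite{YM} then proved that $R(K_s,k)=2^{\Theta(sk\log k)}$ uniformly in $s$ and $k$.

We study the list version of this problem, introduced by Alon, Buci\'c, Kalvari, Kuperwasser, and Szab\'o \cite{ABKKS}. If every edge $f$ of $K_n^{(r)}$ has a list $L(f)$ of $k$ colors, an \emph{$L$-coloring} selects one color from each list. The \emph{list Ramsey number} $\rl(H,k)$ is the least $n$ for which some choice of lists forces a monochromatic $H$ in every $L$-coloring.

Write $\pi(H)$ for the Tur\'an density of $H$, and $m(H)$ for the maximum of $(e(H')-1)/(v(H')-r)$ over subgraphs $H'\subseteq H$ with at least two edges. To our knowledge, the following are the best previous bounds. The lower bound is the main theorem of \cite{FHLX}, and the upper bound is from \cite{ABKKS}.

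\begin{thm}[Fox, He, Luo, and Xu; Alon, Buci\'c, Kalvari, Kuperwasser, and Szab\'o]\label{thm:old}
Let $H$ be an $r$-graph that is not $r$-partite, and let $c_r=((r-2)!/e)^{1/(r-1)}$. Then
\[
c_r(1-\pi(H))^{-k/(r-1)}\le \rl(H,k)\le(1-\pi(H)+o(1))^{-km(H)},
\]
where the lower bound holds for all $k\ge1$ and the upper bound holds as $k\to\infty$.
\end{thm}

For cliques we have $1-\pi(K_s^{(r)})=\Theta_r(s^{1-r})$ (see \cite{Keevash}). Theorem~\ref{thm:old} therefore places the base of the exponential between $\Theta_r(s)$ and $s^{\Theta_r(s^{r-1})}$. Our main result shows that neither bound is sharp, and that the base is $2^{\Theta_r(s^{r-1})}$.

\begin{thm}\label{thm:main}
For every $r\ge2$ there are $c,C>0$ such that, for all $s>r$ and $k\ge2$,
\[
2^{cks^{r-1}}\le\rl(K_s^{(r)},k)\le 2^{C(k+\log s)s^{r-1}}.
\]
Moreover, $\rl(K_s,k)\le 2^{33sk}$. Hence $\rl(K_s,k)=2^{\Theta(sk)}$ uniformly in $s\ge3$ and $k\ge2$.
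\end{thm}

Thus for graph cliques, lists remove precisely the factor $\log k$ from the order of the exponent. The lower bound comes from a more general statement. A \emph{homomorphism} of $r$-graphs is a vertex map that sends every edge onto an edge.

\begin{thm}\label{thm:lower}
Let $s$ be sufficiently large in terms of $r\ge2$, and let $\alpha\ge s^{-1/2}$. Suppose that $H$ is an $r$-graph on $s$ vertices with no homomorphism to an $r$-graph with fewer than $\alpha\binom sr$ edges. Then for all $k\ge2$,
\[
\rl(H,k)>\exp\left(\frac{\alpha^2k}{400r^2}\binom{s-1}{r-1}\right).
\]
\end{thm}

For cliques we may take $\alpha=1$, and for a graph $H$ the homomorphism condition holds with $\alpha=\binom{\chi(H)}2/\binom s2$. So almost every graph $H$ on $s$ vertices has $\rl(H,k)\ge2^{\Omega(ks/\log^4s)}$, whereas the lower bound of Theorem~\ref{thm:old} is below $s^k$.

Theorem~\ref{thm:lower} does not cover small cliques. The triangle, where Theorem~\ref{thm:old} gives a base between $2$ and $4$, was singled out in \cite{FHLX}. A different construction shows that the lower bound of Theorem~\ref{thm:old} has the wrong base for every graph clique.

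\begin{thm}\label{thm:small}
For every $s\ge3$ there is $\eps>0$ such that $\rl(K_s,k)\ge(s-1+\eps)^k$ for all sufficiently large $k$. In particular, $\liminf_{k\to\infty}\rl(K_3,k)^{1/k}>2$.
\end{thm}

As in \cite{FHLX}, this construction attaches a random vertex partition to each color, but we build the partitions one vertex at a time. The simplest form of this idea already proves a conjecture from \cite[Section 3.1]{FHLX}. Let $\HH_q$ be the family of graphs that are not $q$-colorable, and define $\rl(\HH_q,k)$ by asking for a monochromatic member of $\HH_q$.

\begin{prop}\label{prop:greedy}
For all $q\ge2$ and $k\ge1$, we have $\rl(\HH_q,k)=q^k+1$.
\end{prop}

\begin{proof}
A union of $k$ graphs that are $q$-colorable is $q^k$-colorable, so identical lists give the upper bound. Now take any lists on the complete graph with vertex set $[q^k]$. For $y=1,2,\dots$ in turn, we choose a value $\phi_c(y)\in[q]$ for each color $c$. If we choose at random, a given $x<y$ has $\phi_c(x)=\phi_c(y)$ for all $c\in L(xy)$ with probability $q^{-k}$. There are fewer than $q^k$ such $x$, so some choice avoids all these events. Give each edge $xy$ a color $c\in L(xy)$ with $\phi_c(x)\ne\phi_c(y)$. Then $\phi_c$ properly colors the graph of color $c$.
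\end{proof}

We prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, Theorem~\ref{thm:main} in Section~\ref{sec:upper}, and Theorem~\ref{thm:small} in Section~\ref{sec:small}. Section~\ref{sec:end} records what remains open. We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The proof in \cite{FHLX} assigns an $H$-free $r$-graph to each color and requires every edge to be covered by a color in its list. We allow some edges to stay uncovered and show that they are too sparse to complete a copy of $H$. The construction adapts one of Arag\~ao, Collares, Marciano, Martins, and Morris \cite{ACMMM} for set-coloring Ramsey numbers of graphs. In particular, the rule that an uncovered edge may only use a color whose partition it crosses is theirs.

Set
\[
E=\binom sr,\qquad D=\binom{s-1}{r-1}=\frac{rE}s,\qquad\theta=\frac{\alpha}{20r},\qquad N=\lfloor e^{2\theta D}\rfloor,\qquad j=\lceil\alpha E/4\rceil .
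\]
Note that $\alpha\le1$ and $\theta D=\Omega_r(\sqrt s)$. Call an $r$-graph $G$ on $[N]$ \emph{good} if every map $V(H)\to[N]$ that is injective on each edge of $H$ sends at least $j$ edges of $H$ to non-edges of $G$. The image of such a map contains at least $\alpha E$ distinct $r$-sets. By Hoeffding's inequality, a uniformly random $G$ fails to be good with probability at most $N^se^{-\alpha E/8}\le e^{-\alpha E/40}$.

\begin{lem}\label{lem:uncovered}
Let $J$ be a nonempty family of $r$-subsets of an $s$-set $S$. Choose a good $r$-graph $G$ and a map $\phi:S\to[N]$ independently and uniformly at random. The probability that $\phi$ sends no member of $J$ onto an edge of $G$ is at most $e^{-\theta|J|/2}$.
\end{lem}

\begin{proof}
First let $G$ be uniform among all $r$-graphs on $[N]$. Reveal $\phi$ on the at most $r|J|$ vertices covered by $J$, one at a time. Call a vertex a \emph{repeat} if its image has already appeared. Given the past, each vertex is a repeat with probability at most $s/N$.

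If there are $X$ repeats, then at least $|J|-DX$ members of $J$ contain no repeat, and their images are distinct $r$-sets. The probability in question is therefore at most
\[
\EE\, 2^{-\max(0,|J|-DX)}\le e^{-\theta|J|}\,\EE\, e^{\theta DX}\le e^{-\theta|J|}\left(1+se^{\theta D}/N\right)^{r|J|}\le e^{-3\theta|J|/4},
\]
since $s$ is large. Conditioning on $G$ being good multiplies this by at most $(1-e^{-\alpha E/40})^{-1}\le e^{\theta/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n=\lfloor e^{\theta^2kD}\rfloor$, so that $n^s\le e^{\theta k\alpha E/20}$. Given lists of size $k$ on $K_n^{(r)}$, we must find an $L$-coloring with no monochromatic $H$.

If $\theta k<4\ln k$, color each edge uniformly at random from its list. As $e(H)\ge\alpha E$, the expected number of monochromatic copies of $H$ is at most $n^sk^{1-\alpha E}\le k^{1-4\alpha E/5}<1$. So we may assume that $\theta k\ge4\ln k$. Then $k\ge 4e/\alpha$, and hence $e^{\theta k/4}\ge4e/\alpha$.

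For each color $c$, independently choose a uniformly random good $r$-graph $G_c$ and a uniformly random map $\phi_c:[n]\to[N]$. Say that $c$ \emph{covers} an edge $f$ if $\phi_c(f)$ is an edge of $G_c$. Call $f$ \emph{uncovered} if no color in $L(f)$ covers it.

Let $J$ be a family of $j$ edges inside an $s$-set. For each $c$, apply Lemma~\ref{lem:uncovered} to $\{f\in J:c\in L(f)\}$ if this family is nonempty. The sizes of these families sum to $kj$, so all of $J$ is uncovered with probability at most $e^{-\theta kj/2}$. The probability that some $s$-set contains $j$ uncovered edges is thus at most
\[
n^s\binom Eje^{-\theta kj/2}\le e^{\theta kj/5}(4e/\alpha)^je^{-\theta kj/2}\le e^{-\theta kj/20}<\tfrac12.
\]
The probability that some edge $f$ has no $c\in L(f)$ with $\phi_c$ injective on $f$ is at most $n^r(r^2/N)^k\le(r^2e^{\theta D/20}/N)^k<\frac12$. Fix an outcome in which neither event occurs.

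Give each edge $f$ a color in $L(f)$ that covers it if there is one, and otherwise a color $c\in L(f)$ with $\phi_c$ injective on $f$. Suppose that a copy of $H$ has color $c$. Then $\phi_c$ is injective on each of its edges. Since $G_c$ is good, at least $j$ of these edges are not covered by $c$. They received color $c$ nonetheless, so they are uncovered, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:upper}

For large $s$, the lower bound is Theorem~\ref{thm:lower} with $\alpha=1$. For the finitely many remaining $s$, it follows from Theorem~\ref{thm:old} and the trivial bound $\rl(K_s^{(r)},k)\ge s$. For both upper bounds we use random lists, following \cite{ABKKS}.

\subsection{Cliques of any uniformity}

The argument of \cite{ABKKS} places each color class in one of a small family of containers. A container may omit only an $s^{-\Theta(1)}$ fraction of the edges, and this costs a factor $\log s$ in the exponent. We replace containers by integer-valued functions, which record both where a color class is sparse and how sparse it is there. A related ranking of colors by density appears in the work of M\'eroueh and Thomason \cite{MT} on random multipartite hypergraphs.

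For integers $s>r\ge2$ and $\Lambda\ge1$, set
\[
\kappa=80(80rs)^{r-1}\Lambda,\qquad K=2^\kappa,\qquad n=K^{10r},\qquad M=(r+1)\kappa,\qquad h=\binom nr .
\]
Since $\kappa\ge6400rs$, the number $K$ is far larger than $r$, $s$ and $M$, and we use this without further comment.

\begin{lem}\label{lem:weighted}
There is a family $\mathcal U$ of at most $\exp(n^{r-1/3})$ functions $u:\binom{[n]}r\to\{0,1,\dots,M\}$, each with $\sum_fu(f)\ge\Lambda h/2$, with the following property. For every $K_s^{(r)}$-free $F\subseteq\binom{[n]}r$, some $u\in\mathcal U$ satisfies
\[
\sum_{f\in F}2^{u(f)}\le100s^rh.
\]
\end{lem}

\begin{proof}
Fix $F$. We find a suitable function by solving a minimization problem, and then approximate it using a small sample of vertices.

Put $z=K/n$ and $\sigma=80rs/n$. Let $\mathcal S$ consist of the nonempty subsets of $[n]$ of size at most $r$ that are not in $F$. Give $I\in\mathcal S$ the price $p_I=\sigma^{|I|}$ if $|I|<r$, and $p_I=1/(8h)$ if $|I|=r$. For $\lambda:\mathcal S\to\mathbb Z_{\ge0}$, extended by zero to all other sets, define
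\[
W(T)=z^{|T|}\,2^{-\sum_{I\subseteq T}\lambda(I)},\qquad Z=\sum_{T\subseteq[n],\,|T|\le s}W(T),\qquad\Phi(\lambda)=\ln Z+\sum_{I\in\mathcal S}p_I\lambda(I).
\]
Choose $\lambda$ to minimize $\Phi$ subject to $\sum_{|f|=r}\lambda(f)\le\Lambda h$. Since $Z\ge W(\emptyset)=1$, a minimizer exists and satisfies
\begin{equation}\label{eq:budget}
\sum_{I\in\mathcal S}p_I\lambda(I)\le\Phi(0)\le\ln(eK^s)\le s\kappa.
\end{equation}

Let $T$ be a random set of size at most $s$, chosen with probability $W(T)/Z$, and write $\mu_I=\Pr[I\subseteq T]$. Raising $\lambda(I)$ by one multiplies $Z$ by $1-\mu_I/2$, and lowering it by one multiplies $Z$ by $1+\mu_I$. Minimality therefore gives the first two facts below. The third follows by comparing $W(T)$ with $W(T\setminus I)$.
\begin{enumerate}
\item[(a)] If $I\in\mathcal S$ and the constraint allows $\lambda(I)$ to be raised, then $\mu_I\le2p_I$. In particular, $\mu_I\le2\sigma^{|I|}$ whenever $0\le|I|<r$.
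\item[(b)] If $\lambda(I)>0$, then $\mu_I\ge p_I$.
\item[(c)] Every set $I$ satisfies $\mu_I\le z^{|I|}2^{-\lambda(I)}$.
\end{enumerate}
By (b) and (c), $2^{\lambda(I)}\le4K^r$, so $\lambda(I)\le M$ for all $I$.

\medskip\noindent\emph{Step 1: the constraint is tight.} Let $v$ be a uniformly random vertex, independent of $T$. Let $d$ be the sum of $\lambda(I)$ over all $I$ with $v\in I\subseteq T\cup\{v\}$. By (a) and \eqref{eq:budget},
\[
\EE\, d=\frac1n\sum_I\lambda(I)\sum_{x\in I}\mu_{I\setminus\{x\}}\le\frac{2r}{n\sigma}\sum_I\sigma^{|I|}\lambda(I)\le\frac{s\kappa+\sigma^r\Lambda h}{40s}\le\frac\kappa{20}.
\]
If $v\notin T$, then $W(T\cup\{v\})=z2^{-d}W(T)$. Counting sets with one marked vertex gives
\[
s\ge\EE|T|=K\cdot\EE\big[2^{-d}\,\mathbf 1\{|T|<s,\ v\notin T\}\big].
\]
Consequently,
\[
\Pr[|T|<s]\le\Pr[d>\kappa/2]+\Pr[v\in T]+sK^{-1/2}\le\tfrac1{10}+s/n+sK^{-1/2}<\tfrac12 .
\]
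Every $s$-set contains an $r$-set outside $F$. So some $r$-set $f\notin F$ has $\mu_f>1/(2h)>2p_f$. By (a), the constraint forbids raising $\lambda(f)$, which means that $\sum_{|f|=r}\lambda(f)=\Lambda h$.

\medskip\noindent\emph{Step 2: sampling.} Let $Q$ contain each vertex independently with probability $\rho=n^{-1/2}$. For each $r$-set $f$, put
\[
\hat\mu_f=\frac1Z\sum_{Y\subseteq Q\setminus f,\ |Y|\le s-r}\rho^{-|Y|}W(f\cup Y),
\]
so that $\EE\hat\mu_f=\mu_f$. Suppose that $\lambda(f)>0$. Let $Y,Y'$ be independent copies of $T\setminus f$ conditioned on $f\subseteq T$. By (b) and (c), every set $A$ disjoint from $f$ has $\Pr[A\subseteq Y]\le8hz^{r+|A|}\le4K^rz^{|A|}$. Hence
\[
\frac{\EE\hat\mu_f^2}{\mu_f^2}=\EE\rho^{-|Y\cap Y'|}\le1+\EE\sum_{\emptyset\ne A\subseteq Y'}4K^r(z/\rho)^{|A|}\le1+8sK^{r+1}n^{-1/2}\le1+\frac1{40}.
\]
By Chebyshev's inequality, $\Pr[\hat\mu_f<\mu_f/2]\le1/10$. By Markov's inequality, the three conditions
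\begin{equation}\label{eq:sample}
\sum_{f:\ \hat\mu_f<\mu_f/2}\lambda(f)\le\frac{\Lambda h}2,\qquad\sum_{|f|=r}\hat\mu_f\le3\binom sr,\qquad|Q|\le3\sqrt n
\end{equation}
fail with probability at most $1/5$, $1/3$ and $1/3$ respectively. Fix $Q$ satisfying all three.

\medskip\noindent\emph{Step 3: the function $u$.} Let $Z'$ be the power of two with $Z/2<Z'\le Z$, and put
\[
g(f)=16h\,(Z/Z')\,2^{\lambda(f)}\hat\mu_f .
\]
Let $u(f)$ be the largest integer in $\{0,\dots,M\}$ with $2^{u(f)}\le\max(1,g(f))$. If $\lambda(f)>0$ and $\hat\mu_f\ge\mu_f/2$, then (b) gives $u(f)\ge\lambda(f)$. So $\sum_fu(f)\ge\Lambda h/2$ by Step 1 and \eqref{eq:sample}. Since $\lambda$ vanishes on $F$, we also have $\sum_{f\in F}2^{u(f)}\le h+96\binom srh\le100s^rh$.

It remains to count the functions $u$ that arise as $F$ varies. In $g(f)$, the factors $Z$ and $2^{\lambda(f)}$ cancel against $\hat\mu_f$. Every $r$-subset of $f\cup Y$ other than $f$ meets $Q$. So $u$ is determined by $Q$, by $Z'$, and by the values of $\lambda$ on the sets of size less than $r$ and on the $r$-sets meeting $Q$. There are at most $4n^{r-1/2}$ such sets, and $1\le Z'\le eK^s$. The number of possibilities is at most $2^n\cdot n\cdot(M+1)^{4n^{r-1/2}}\le\exp(n^{r-1/3})$.
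\end{proof}

\begin{proof}[Proof of the first upper bound in Theorem~\ref{thm:main}]
Let $\Lambda$ be the least multiple of $4$ with $\Lambda\ge10k$ and $2^{\Lambda/4}>200Ms^r$. As $M=O_r(\Lambda s^{r-1})$, we have $\Lambda=O_r(k+\log s)$. So it suffices to show that $\rl(K_s^{(r)},k)\le n$. Give the edges independent, uniformly random lists from $\binom{[M]}k$.

Fix $u_1,\dots,u_M\in\mathcal U$. Let $x_i$ be the fraction of pairs $(c,f)$ with $u_c(f)\ge i$, so that $\sum_{i=1}^Mx_i\ge\Lambda/2$. There is an $i$ with $\Lambda/4<i\le M$ and
\[
x_i\ge2^{-(i-\Lambda/4)/k}+k/M,
\]
since otherwise $\sum_ix_i\le\Lambda/4+k/\ln2+k<\Lambda/2$. Let $X$ count the edges $f$ with $u_c(f)\ge i$ for all $c\in L(f)$. A random list lies inside a given set of $xM$ colors with probability at least $\max(0,x-k/M)^k$. By convexity,
\[
\EE X\ge2^{\Lambda/4-i}h\ge2^{-M}h\ge n^{-1/6}h.
\]
By Chernoff's inequality, the bound $2^iX\ge2^{\Lambda/4}h/2$ fails with probability at most $\exp(-n^{-1/6}h/8)<|\mathcal U|^{-M}$. We may therefore fix lists for which this bound holds for every choice of $u_1,\dots,u_M$.

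Suppose that some $L$-coloring has $K_s^{(r)}$-free color classes $F_1,\dots,F_M$. Take $u_c$ from Lemma~\ref{lem:weighted} applied to $F_c$. Then
\[
2^{\Lambda/4}h/2\le2^iX\le\sum_{c=1}^M\sum_{f\in F_c}2^{u_c(f)}\le100Ms^rh,
\]
contrary to the choice of $\Lambda$.
\end{proof}

\subsection{Graph cliques}

To remove the term $\log s$ for graphs, we use a form of the Erd\H os--Szekeres neighborhood argument in which each step lowers the clique number of half of the colors. The containers in the next lemma, and the proof of (i), are due to Campos and Samotij \cite{CS}. Arag\~ao, Campos, Dahia, Filipe, and Marciano \cite{ACDFM} applied these containers one vertex at a time to induced Ramsey numbers.

\begin{lem}\label{lem:CS}
Let $B$ be a finite set, let $0<p\le1/2$, and let $k\ge1$. To every down-closed family $\II$ of subsets of $B$ and every $S\in\II$, one can assign a set $C(\II,S)\subseteq B$ so that the following hold.
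\begin{enumerate}
\item[(i)] Every $I\in\II$ has a subset $S$ with $|S|\le4kp|B|$ and $I\subseteq C(\II,S)$.
\item[(ii)] If $C\subseteq C(\II_i,S_i)$ for $i=1,\dots,k$, then some subset of $C$ of size at least $p|C|/2$ belongs to all of $\II_1,\dots,\II_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ contain each element of $B$ independently with probability $p$. Put $P(S)=\Pr[R\cup S\in\II]$ and
\[
C(\II,S)=\left\{x\in B:P(S\cup\{x\})\ge\left(1-\tfrac1{2k}\right)P(S)\right\}.
\]
For (i), start with $S=\emptyset$, and add an element of $I\setminus C(\II,S)$ to $S$ as long as one exists. At the end, $e^{-2p|B|}\le\Pr[R=\emptyset]\le P(S)\le e^{-|S|/(2k)}$, which gives the bound on $|S|$.

For (ii), let $X_i$ have the law of $R$ conditioned on $R\cup S_i\in\II_i$. Then $X_i\in\II_i$, and $\Pr[x\in X_i]\ge(1-\frac1{2k})p$ for $x\in C$. Reveal $X_i$ one element at a time. Since $\II_i$ is down-closed, each element is included with conditional probability at most $p$. We can thus couple all the $X_i$ with $R$ so that $X_i\subseteq R$, using one uniform random number for each element. Then $\Pr[x\in R\setminus X_i]\le p/(2k)$ for $x\in C$, and so $\EE|C\cap X_1\cap\dots\cap X_k|\ge p|C|/2$.
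\end{proof}

\begin{proof}[Proof of the second upper bound in Theorem~\ref{thm:main}]
Now let $n=2^{33sk}$ and $p=2^{-7k}/(4k)$. Give the edges of $K_n$ independent, uniformly random lists from $\binom{[2k]}k$. A \emph{pattern} consists of the following data:
\begin{itemize}
\item disjoint vertex sets $A,B$ with $|B|=b\ge2^{sk+11k}$ and $|A|=a=16^kb$;
\item a coloring of the edges inside $B$ by $[2k]$, and numbers $\omega_1,\dots,\omega_{2k}\in[s]$;
\item for each $v\in A$ and $c\in[2k]$, a set $S_{v,c}\in\II_c$ of size at most $2^{-7k}b$, where $\II_c$ is the family of subsets of $B$ containing no clique of color $c$ on $\omega_c$ vertices.
\end{itemize}
A color $c$ is \emph{allowed} on $(v,x)\in A\times B$ if $x\in C(\II_c,S_{v,c})$. The pattern is \emph{thin} if at least half of these pairs have at most $k$ allowed colors. It is \emph{feasible} if every pair has an allowed color in its list.

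A fixed thin pattern is feasible with probability at most $\exp(-4^{-k}ab/2)$. For a given $b$, the natural logarithm of the number of patterns is at most
\[
2a\ln n+b^2\ln(2k)+2k\ln s+2ka\cdot2^{-7k}b\ln(2^{7k}e).
\]
For $k\ge2$, each of these four terms is at most $4^{-k}ab/10$. So the probability that some thin pattern with this $b$ is feasible is at most $\exp(-4^{-k}ab/10)<1/n$. Fix lists for which no thin pattern is feasible.

Suppose that some $L$-coloring has no monochromatic $K_s$. Write $\omega_c(V)$ for the clique number of color $c$ on a vertex set $V$. We claim that if $|V|$ is a power of two and $|V|\ge2^{sk+16k}$, then some $V'\subseteq V$ of size $2^{-16k}|V|$ satisfies
\[
\sum_c\omega_c(V')\le\sum_c\omega_c(V)-k.
\]
Starting from $V=[n]$, where the sum is less than $2sk$, we can apply the claim $2s$ times. This gives a contradiction.

To prove the claim, take disjoint $A,B\subseteq V$ with $a=|V|/2$ and $b=2^{-4k-1}|V|$. Use the given coloring inside $B$, and let $\omega_c=\omega_c(V)$. For $v\in A$, the neighborhood of $v$ in $B$ in color $c$ belongs to $\II_c$. Let $S_{v,c}$ be the subset of it given by Lemma~\ref{lem:CS}(i).

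The actual color of every pair is allowed, so this pattern is feasible and hence not thin. Thus for some $v\in A$, at least $b/2$ of the pairs $(v,x)$ have more than $k$ allowed colors. As $\binom{2k}k\le4^k/2$, there are $k$ colors and a set $C\subseteq B$ of size at least $4^{-k}b$ such that $C\subseteq C(\II_c,S_{v,c})$ for each of these colors. By Lemma~\ref{lem:CS}(ii), some set of size at least
\[
p|C|/2\ge2^{-13k}|V|/(16k)\ge2^{-16k}|V|
\]
belongs to $\II_c$ for all $k$ of them. Any subset $V'$ of the required size satisfies the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

We color in two stages. Most colors are used as in Proposition~\ref{prop:greedy}, and we arrange that the three edges of each remaining triangle have nearly identical remaining lists. This lets the second stage use partitions into $s$ parts instead of $s-1$.

Put $q=s-1$, $\beta=1/(4\ln(2q^2))$ and $C=3q^2$. Choose $0<\eta\le1/10$ so small that $J=\lceil\log_{3/2}(C/\eta)\rceil$ satisfies
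\begin{equation}\label{eq:eta}
\eta(J+10)\ln(2q)\le\beta/(4s).
\end{equation}
Let $\gamma=q^{-7C/\eta}/4$. For $k$ sufficiently large in terms of these constants, put
\[
\tau=\gamma k,\qquad t=\lceil\eta\tau\rceil,\qquad n=\lfloor q^ke^{\eta\tau}\rfloor .
\]
Fix lists of size $k$ on $K_n$. It suffices to find an $L$-coloring with no monochromatic $K_s$.

Given a set $B$ of colors, write $B(f)=L(f)\cap B$ and $b(f)=|B(f)|$. An edge $f$ is \emph{regular} if $\beta\tau\le b(f)\le C\tau$, and \emph{irregular} otherwise. A triangle is \emph{irregular} if its three edges are regular and two of them, $f$ and $f'$, satisfy $|B(f)\triangle B(f')|\ge t$. A \emph{label} of a vertex $x$ is a choice of $\phi_c(x)\in[q]$ for each color $c\notin B$. An edge $xy$ \emph{survives} if $\phi_c(x)=\phi_c(y)$ for all $c\in L(xy)\setminus B$. A triangle survives if all its edges do.

\begin{lem}\label{lem:stage}
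There are a set $B$, an ordering of the vertices, and labels such that no irregular edge or triangle survives, and every vertex $y$ satisfies
\begin{equation}\label{eq:back}
\sum_{x<y:\ xy\text{ survives}}q^{-b(xy)}\le10e^{\eta\tau}.
\end{equation}
\end{lem}

\begin{proof}
Given $B$, the \emph{weight} $p(\cdot)$ of an edge or triangle is its probability of surviving under uniformly random labels. Thus $p(f)=q^{b(f)-k}$ for an edge $f$. By symmetry, these probabilities do not change if the label of one vertex is fixed.

\medskip\noindent\emph{Step 1: choosing $B$.} Put each color into $B$ independently with probability $\gamma$. Then $\EE x^{b(f)}\le e^{(x-1)\tau}$ for all $x>0$, and so
\[
\EE\big[q^{2b(f)}\mathbf 1\{f\text{ irregular}\}\big]\le(2q^2)^{\beta\tau}\,\EE2^{-b(f)}+e^{-C\tau}\,\EE(eq^2)^{b(f)}\le2e^{-\tau/4}.
\]
The expected sum of $p(f)^2$ over irregular edges is therefore at most $e^{2\eta\tau-\tau/4}\le e^{-\tau/20}$.

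Next fix a triangle $\Delta$. Let $n_i$ be the number of colors in exactly $i$ of its lists, and let $d=n_1+n_2$. A color outside $B$ contributes a factor $q^{-1}$ to $p(\Delta)$ if it lies in one of the lists, and $q^{-2}$ if it lies in two or three. Since $n_1+2n_2+3n_3=3k$, we have $n_1+2n_2+2n_3\ge2k+d/3$. So if the edges of $\Delta$ are regular, then
\begin{equation}\label{eq:tri}
p(\Delta)\le q^{-2k-d/3+3C\tau}.
\end{equation}
For $\Delta$ to be irregular, at least $t$ of the $d$ colors must lie in $B$. This has probability at most $\binom dt\gamma^t\le(4\gamma)^t(5/4)^d\le q^{-7C\tau+d/3}$. As $n^3\le q^{3k+C\tau}$, the expected total weight of irregular triangles is at most $q^{k-3C\tau}$. By Markov's inequality, we can fix $B$ with
\[
\sum_{f\text{ irregular}}p(f)^2\le3e^{-\tau/20}\qquad\text{and}\qquad\sum_{\Delta\text{ irregular}}p(\Delta)\le3q^{k-3C\tau}.
\]

\medskip\noindent\emph{Step 2: choosing the order.} Let $S$ be a nonempty vertex set. By the Cauchy--Schwarz inequality, the irregular edges in $S$ have total weight at most $|S|(3e^{-\tau/20})^{1/2}$. By \eqref{eq:tri}, the irregular triangles in $S$ have total weight at most
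\[
\min\big(3q^{k-3C\tau},\ |S|^3q^{-2k+3C\tau}\big)\le3q^{-C\tau}|S|,
\]
where we used $\min(x,y)\le x^{2/3}y^{1/3}$. The two weights sum to at most $|S|/300$. So for some vertex of $S$, the irregular edges and triangles in $S$ containing it have total weight at most $1/100$. Place this vertex last in $S$ and repeat. In the resulting order, the irregular edges and triangles with any given last vertex have total weight at most $1/100$.

\medskip\noindent\emph{Step 3: choosing the labels.} We label the vertices in order. Call a label for $y$ \emph{acceptable} if \eqref{eq:back} holds and no irregular edge or triangle with last vertex $y$ survives. Given the earlier labels, let $Y_y$ be the expected number of surviving irregular triangles with last vertex $y$ when $y$ receives a uniformly random label.

If $Y_y>1/10$, we stop. Otherwise we give $y$ a uniformly random acceptable label. At least half of all labels are acceptable in this case. Indeed, the sum in \eqref{eq:back} has mean at most $nq^{-k}\le e^{\eta\tau}$, so a uniformly random label is unacceptable with probability at most $1/10+1/100+Y_y$.

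For $x<y$, let $Y_{y,x}$ be the contribution to $Y_y$ of the triangles $vxy$ with $v<x$. It is determined once $x$ is labeled, and we set it to zero if $x$ is never labeled. Only triangles in which $vx$ survives contribute. The label of $x$ is acceptable, so there are at most $10e^{\eta\tau}q^{C\tau}\le q^{2C\tau}$ of these. Each contributes at most $p(xy)\le q^{C\tau-k}$. Hence $0\le Y_{y,x}\le\delta$, where $\delta=q^{-k/2}$.

Given the labels before $x$, the mean of $Y_{y,x}$ is at most twice the total weight of the irregular triangles $vxy$ with $v<x$. These bounds sum over $x$ to at most $1/50$. Using $e^{\xi}\le1+2\xi$ for $0\le\xi\le1$ and conditioning successively, we get $\EE\exp(\sum_xY_{y,x}/\delta)\le e^{0.04/\delta}$. So the process stops at $y$ with probability at most $e^{-0.06/\delta}<1/n$. With positive probability it labels every vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
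Apply Lemma~\ref{lem:stage}, and let $\Gamma$ be the graph of surviving edges. Give each edge $xy\notin\Gamma$ a color $c\in L(xy)\setminus B$ with $\phi_c(x)\ne\phi_c(y)$. These color classes are $q$-colorable and hence $K_s$-free. We color $\Gamma$ with colors from $B$.

Order the colors linearly. For $f\in\Gamma$, the \emph{rank} of $c\in B(f)$ is its position in $B(f)$. For $j\in[J]$, call the color of rank $jt$ the $j$th \emph{spare} of $f$. It exists because $f$ is regular and \eqref{eq:eta} holds. Let $M(f)$ be the set of colors of rank at least $(J+1)t$.

If $f$ and $f'$ lie in a triangle of $\Gamma$, then $|B(f)\triangle B(f')|<t$. Inserting or deleting one color changes every other rank by at most one, and changes $M(f)$ by at most one element. So a common color has ranks in $B(f)$ and $B(f')$ that differ by less than $t$, and $|M(f)\triangle M(f')|<t$.

We now choose $\psi_c(x)\in\mathbb Z/s\mathbb Z$ for all $c\in B$ and all vertices $x$. For $f=xy\in\Gamma$ with $x<y$, put $\partial_c(f)=\psi_c(y)-\psi_c(x)$. Call $f$ \emph{stuck} if $\partial_c(f)\in\{0,1\}$ for all $c\in M(f)$. Let $w(f)$ count the $c\in M(f)$ with $\partial_c(f)=1$.

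Suppose that the values at vertices before $y$ are fixed and those at $y$ are uniformly random. The probability that $f$ is stuck with $w(f)<8t$ is at most
\[
(2q)^{8t}\left(\frac{1+1/(2q)}s\right)^{|M(f)|}=(2q)^{8t}\left(\frac{1-1/(2s)}q\right)^{|M(f)|}\le(2q)^{(J+9)t}\,q^{-b(f)}e^{-\beta\tau/(2s)}.
\]
By \eqref{eq:back} and \eqref{eq:eta}, the sum of these probabilities over $x<y$ is $O(e^{-\beta\tau/(4s)})$, which is less than $1$. Choosing the values vertex by vertex, we can thus ensure that $w(f)\ge8t$ for every stuck edge.

If $f\in\Gamma$ is not stuck, give it a color $c\in M(f)$ with $\partial_c(f)\notin\{0,1\}$. If $f$ is stuck, give it its $j$th spare, where
\[
8t(3/2)^{j-1}\le w(f)<8t(3/2)^j .
\]
Here $j\le J$ because $w(f)\le C\tau$. This is the classical partition of the integers into sum-free intervals, with some room for error.

Suppose that a copy of $K_s$ has color $c\in B$. If none of its edges is stuck, then $\psi_c$ takes all $s$ values on its vertices. Let $x$ be its first vertex. Some later vertex $y$ has $\psi_c(y)=\psi_c(x)+1$, so $\partial_c(xy)=1$, a contradiction.

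Otherwise, take a triangle $x<y<z$ of the clique containing a stuck edge, on which $c$ has rank $jt$, say. On the other two edges, the rank of $c$ lies strictly between $(j-1)t$ and $(j+1)t$. They also received color $c$, so they too are stuck, with the same $j$.

For each $c'\in M(xy)\cap M(yz)\cap M(xz)$, we have $\partial_{c'}(xz)=\partial_{c'}(xy)+\partial_{c'}(yz)$. All three terms lie in $\{0,1\}$ and $s\ge3$, so this identity holds in the integers. Each of $M(xy)$ and $M(yz)$ has fewer than $2t$ colors outside the intersection. Therefore
\[
w(xz)\ge w(xy)+w(yz)-4t\ge16t(3/2)^{j-1}-4t\ge8t(3/2)^j,
\]
contrary to the choice of $j$. So the coloring has no monochromatic $K_s$, and $\rl(K_s,k)>(qe^{\eta\gamma})^k$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{The exponential constant}
We have not determined $\lim_{k\to\infty}\rl(K_s,k)^{1/k}$ for any $s\ge3$, nor shown that it exists. The $\eps$ in Theorem~\ref{thm:small} is extremely small, and the best upper bound on the base for triangles remains $4$. Any improvement of the base in the lower bound of Theorem~\ref{thm:old} at $\pi(H)=1/2$ must use more about the graph $H$ than its Tur\'an density. Indeed, odd cycles have Tur\'an density $1/2$, and $m(H)$ tends to $1$ as their length grows.

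\subsection{Hypergraphs with short lists}
For $r\ge3$ and $k=o(\log s)$, the exponents in Theorem~\ref{thm:main} differ by a factor of order $(\log s)/k$. For instance, the theorem gives $2^{\Omega(s^2)}\le\rl(K_s^{(3)},2)\le2^{O(s^2\log s)}$. This improves the upper bound $2^{O(s^8)}$ of \cite{ABKKS}, but we do not know the correct order of the exponent.

\end{document}
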